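\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Convergence of conservative difference schemes to multidimensional shock fronts of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

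\begin{abstract}
We prove that shock-capturing difference schemes converge to curved Lax shocks of multidimensional systems of conservation laws, with no restriction on the amplitude. The shock is assumed to satisfy the uniform Evans condition used in the small viscosity limit, and the initial data are well prepared. The scheme is any smooth, consistent, conservative scheme to which enough Lax--Friedrichs viscosity has been added. For semidiscrete schemes and moving shocks, a viscosity proportional to the mesh size $h$ suffices, and the error is $O(h)$ in $L^1_{\rm loc}$. For explicit schemes and shocks of any speed, the viscosity and the error are of order $h^\theta$, with $\theta<1$ arbitrary. We invert the linearized scheme by solving an artificially damped problem on the grid and correcting it with a solution of the viscous equation. No discrete Evans function or discrete symmetrizer is needed. Explicit schemes with a fixed Courant number are not covered.
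\end{abstract}

\section{Introduction}\label{intro}

Consider a system of conservation laws in dimension $d\ge2$,
\begin{equation}\label{cl}
u_t+\sum_{j=1}^d f_j(u)_{x_j}=0,\qquad x=(y,x_d)\in\mathbb T^{d-1}\times\RR,
\end{equation}
where the $f_j$ are smooth on an open set $\mathcal U\subset\RR^n$. Put $A_j=f_j'$. We assume that there is a smooth, symmetric, positive definite matrix $A_0(u)$ for which every $A_0A_j$ is symmetric, and that the eigenvalues of $\sum\xi_jA_j$ have constant multiplicity for $\xi\ne0$. The Euler equations of gas dynamics are the basic example.

Discontinuous solutions of \eqref{cl} are usually computed on a fixed grid, with no information about the position of the discontinuity. Let $1/h$ be an integer, let $D_j^\pm$ be the forward and backward difference quotients on $h\ZZ^d$, and let $\Delta_h=\sum D_j^-D_j^+$. We study the schemes
\begin{equation}\label{scheme}
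\cS_h(u):=D_tu+\sum_{j=1}^dD_j^-F_j[u]-\eps\Delta_hu=0 .
\end{equation}
Here $F_j[u](x)$ is a function of finitely many values $u(x+he)$, $e\in\ZZ^d$. It is independent of $h$, smooth near the diagonal, and consistent: $F_j(u,\dots,u)=f_j(u)$. The operator $D_t$ is the forward difference quotient with time step
\begin{equation}\label{cfl}
k=\lambda h^2/\eps,\qquad 0\le\lambda\le 1/(4d),
\end{equation}
and $\lambda=0$ stands for the semidiscrete scheme, $D_t=\partial_t$. The centered flux with $\eps=\alpha h$ gives the Lax--Friedrichs, or Rusanov, family.

Convergence of such schemes is classical for scalar equations \cite{CM} and for smooth solutions \cite{St}. For systems with shocks there are several results in one space dimension, obtained by compensated compactness \cite{DCL}, by $BV$ estimates \cite{B}, or by matched expansions \cite{EY}. There is also a one-dimensional theory of discrete shock profiles \cite{MR,LY,BHR,BHSZ,Se,Co}. In several dimensions, compactness gives measure-valued limits, and weak--strong uniqueness identifies them as long as the exact solution is Lipschitz \cite{FLM}. This leaves open whether a shock-capturing scheme converges to the curved shock fronts constructed by Majda \cite{Ma}. For the parabolic regularization of \eqref{cl}, the corresponding question was answered by Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ1,GMWZ2}. We shall use their stability hypothesis.

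Let $I$ be a compact interval containing $[0,T]$ in its interior, and write $q=(t,y)\in Q=I\times\mathbb T^{d-1}$. To a front $x_d=\varphi(q)$ we associate
\[
s=\partial_t\varphi,\qquad \nu=(-\nabla_y\varphi,1),\qquad
f_\nu(u)=\sum_j\nu_jf_j(u)-su,\qquad A_\nu=f_\nu'.
\]

\begin{defi}
A \emph{Lax shock} is a weak solution of \eqref{cl} with values in a compact subset of $\mathcal U$, of the form
\[
u^0(t,x)=u_\pm\big(q,x_d-\varphi(q)\big)\quad\text{for }\pm(x_d-\varphi(q))>0,
\]
where $\varphi\in C^\infty(Q)$ and $u_\pm$ differs from a constant by an element of $H^\infty(Q\times\RR_\pm)$. With $\bar u_\pm(q)=u_\pm(q,0)$, we require that $A_\nu(\bar u_\pm)$ be invertible, and that $A_\nu(\bar u_-)$ have exactly one more positive eigenvalue than $A_\nu(\bar u_+)$.
\end{defi}

For $\zeta=(\tau,\eta,\gamma)\in\RR\times\RR^{d-1}\times[0,\infty)$, put $\eta_d=0$ and
\[
G(\zeta)=-A_\nu^{-1}\Big(\gamma+i\tau+i\sum_j\eta_jA_j\Big),\qquad
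b(\zeta)=(\gamma+i\tau)[u]+i\sum_j\eta_j[f_j(u)].
\]
Brackets denote jumps across the front. We write $G_\pm$ and $A_\nu^\pm$ for the values on the two sides.

\begin{defi}\label{evans}
The shock satisfies the \emph{uniform Evans condition} when the following hold on $Q$.

1. There is a smooth family $W(q,z)\in\mathcal U$ of solutions of
\[
|\nu|^2W'=f_\nu(W)-f_\nu(\bar u_\pm)
\]
converging to $\bar u_\pm$ exponentially, with all derivatives, as $z\to\pm\infty$. The only bounded solutions of $|\nu|^2v'=A_\nu(W)v$ are the multiples of $W'$.

2. There is a constant $C$ such that
\[
|v_+|+|v_-|+|\zeta||p|\le C\,|A_\nu^+v_+-A_\nu^-v_-+b(\zeta)p|
\]
for $\gamma>0$, $p\in\CC$, $v_+$ in the stable subspace of $G_+$, and $v_-$ in the unstable subspace of $G_-$.

3. For $\zeta\ne0$ with $\gamma\ge0$, the operator
\[
\cL(q,\zeta)v=(\gamma+i\tau)v+i\sum_j\eta_jA_j(W)v+(A_\nu(W)v)'-\sum_{j=1}^d(i\eta_j+\nu_j\partial_z)^2v
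\]
has no kernel in $L^2(\RR)$.
\end{defi}

\begin{rem}
1. Condition 2 is Majda's uniform stability condition. Conditions 1 and 2 together express the nondegeneracy of the Evans function at $\zeta=0$ \cite{ZS,GMWZ2}. The definition concerns ordinary differential equations only and makes no reference to the scheme.

2. The condition is proved in \cite{FS} for weak extreme shocks, under structural hypotheses on the system. For strong shocks it has to be checked case by case; \cite{HLZ} is a numerical study of its Navier--Stokes analogue.
\end{rem}

Write $|w|_h=(h^d\sum_x|w(x)|^2)^{1/2}$ for the $L^2$ norm on the grid.

\begin{theo}\label{main}
Let $u^0$ be a Lax shock satisfying the uniform Evans condition, and fix the fluxes $F_j$. There is a constant $\alpha_0$ such that the conclusion below holds in each of the following cases.

\smallskip
{\rm(A)} $\lambda=0$, the speed $s$ does not vanish on $Q$, and $\eps=\alpha h$ with $\alpha\ge\alpha_0$ fixed.

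{\rm(B)} $0\le\lambda\le1/(4d)$, the speed is arbitrary, and $\eps=h^\theta$ with $0<\theta<1$ fixed.
\smallskip

\noindent For small $h$ there are grid data $u_h^{\rm in}$ such that every solution of \eqref{scheme} with $|u_h(0)-u_h^{\rm in}|_h\le h^{d+11}$ exists on $[0,T]$ and satisfies
\begin{equation}\label{error}
|u_h(t,x)-u^0(t,x)|\le C\big(\eps+e^{-c|x_d-\varphi(t,y)|/\eps}\big)
\end{equation}
at all grid points, with $C,c>0$ independent of $h$. In particular, the $L^1$ error on bounded sets is $O(\eps)$, uniformly on $[0,T]$.
\end{theo}

\begin{rem}
1. Neither the amplitude of the shock nor the slope of the front is assumed small, and the shock may belong to any characteristic family. No arithmetic condition is placed on its speed or direction. In case (A) the width of the numerical shock is a bounded number of cells. We know of no earlier convergence theorem for a shock-capturing scheme at a strong curved shock of a multidimensional system.

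2. The theorem does not follow from the small viscosity limit by a consistency argument. In case (A) the truncation error of the viscous solution is of size $1/h$ in the layer. In case (B) it is still unbounded when $\theta$ is close to $1$.

3. Splitting a perturbation into a translation of the layer and a remainder is the idea of \cite{GMWZ2}. Proposition \ref{visc} is a variant of their estimate, with weights suited to our purpose, and we prove it directly from the inviscid symmetrizers. Solving a dissipative auxiliary problem first and then estimating the difference is a device used for boundary value problems in \cite{GMWZ3}. Our approximate solutions are modeled on those of \cite{GW}. The continuation of waves of nonzero speed from the continuum to a fine lattice is in the spirit of \cite{BCC}, and the final nonlinear step is Strang's \cite{St}.
\end{rem}

Sections \ref{viscous} and \ref{discrete} contain the linear theory. The theorem is proved in Section \ref{approx}, and Section \ref{courant} describes what remains open.

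\section{The viscous estimate}\label{viscous}

Fix a smooth nondecreasing function $\chi$, equal to $0$ for $z\le1$ and to $1$ for $z\ge2$. Put $\omega=(1+z^2)^{-1/2}$, and let $N_0$ be a large integer depending on $d$.

\begin{defi}\label{layer}
A \emph{layer} is a triple $(\Phi(q),U_\pm(q,\cdot),U_0(q,z))$ of smooth functions with $U_0(q,\pm\infty)=U_\pm(q,0)$. We identify it with the function
\[
u^a=U_0(q,z)+\sum_\pm\chi(\pm z)\big(U_\pm(q,\eps z)-U_\pm(q,0)\big),\qquad z=\frac{x_d-\Phi(q)}\eps .
\]
It is \emph{$\delta$-close} if $\eps\le\delta$, the $H^{N_0}$ norms of $\Phi-\varphi$ and $U_\pm-u_\pm$ are at most $\delta$, and
\[
\big|(\eps\partial_q,\partial_z)^\beta\big(U_0-U_\pm(q,0)-W+\bar u_\pm\big)\big|\le\delta\omega^3
\quad\text{for }\pm z\ge0,\ |\beta|\le N_0 .
\]
\end{defi}

In this section and the next we use \emph{stretched variables}: the original $(t,x)$ is now $\eps(t,x)$. Thus $q=(\eps t,\eps y)$, and $y$ has period $1/\eps$. Constants are uniform over $\delta$-close layers with $\delta$ small. By Sobolev embedding,
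\begin{equation}\label{coef}
|\partial^\beta u^a|\le C\omega^3+\eps\,\varsigma(\eps z)\quad(1\le|\beta|\le4),\qquad
\sum_{i\in\ZZ}\sup_{[i,i+1]}\varsigma^2\le C,
\end{equation}
for some function $\varsigma$. The term $C\omega^3$ improves to $C\delta\omega^3$ if one of the derivatives is taken in $t$ or $y$ at fixed $z$. Put
\[
m=(\eps+\omega^2)^{1/2},\qquad Z=\partial_{x_d}u^a,\qquad A_j=A_j(u^a).
\]
The right side of \eqref{coef} is at most $Cm^2$, and its quotient by $m$ is bounded in $L^2(dz)$. For a vector $V(t,x)$ and a scalar $\psi(t,y)$, define
\begin{equation}\label{LB}
\begin{aligned}
LV&=\partial_tV+\sum_j\partial_{x_j}(A_jV)-\Delta V,\\
B\psi&=L(\psi Z)-\psi LZ=(\partial_t\psi-\Delta\psi)Z+\sum_{j<d}\partial_j\psi\,(A_jZ-2\partial_{x_j}Z).
\end{aligned}
\end{equation}
We denote the $L^2$ norm in $(t,x)$ by $\|\cdot\|$ and the $L^2$ norm in $(t,y)$ by $|\cdot|_0$. The symbol $\nabla$ alone denotes the spatial gradient. Fix $T_1>T$ in the interior of $I$.

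\begin{prop}\label{visc}
There are $\delta,C>0$ with the following property. For every $\delta$-close layer and every $g\in L^2$ vanishing for $t<0$, there is a pair $(V,\psi)$, linear in $g$ and vanishing for $t<0$, such that on $\{t<T_1/\eps\}$ we have $LV+B\psi=mg$ and
\[
\|mV\|+\|\nabla_{t,x}V\|+|\nabla_{t,y}\psi|_0+|\nabla^2\psi|_0\le C\|g\|.
\]
\end{prop}

We use the Kreiss--Majda symmetrizers for the inviscid problem \cite{K,Ma,Me1}; see also \cite{Me2,BS}. Condition 2 of Definition \ref{evans} and constant multiplicity give Hermitian matrices $S_\pm$ with the following properties. They are smooth in $(u_+,u_-,s,\nu)$ near the values taken on the shock, they are smooth and homogeneous of degree $0$ in $\zeta\neq0$, $\gamma\ge0$, and
\begin{gather}
\pm\re(S_\pm G_\pm)\ge c\gamma,\label{S1}\\
\sum_\pm(S_\pm v_\pm,v_\pm)+C|A_\nu^+v_+-A_\nu^-v_-+bp|^2\ge c\big(|v_+|^2+|v_-|^2+|\zeta|^2|p|^2\big)\label{S2}
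\end{gather}
for all $v_\pm$ and $p$. In other words, $\operatorname{diag}(S_+,S_-)$ is a symmetrizer for the doubled problem $\operatorname{diag}(G_+,-G_-)$. It is block diagonal because Kreiss's construction is carried out block by block.

\begin{proof}[Proof of Proposition \ref{visc}]
In the coordinates $(t,y,z)$, with $s,\nu$ computed from $\Phi$, the derivative $\partial_{x_j}$ becomes $P_j=\partial_j+\nu_j\partial_z$, where $\partial_d:=0$, and
\[
L=\partial_t+\sum_{j<d}\partial_jA_j+\partial_zA_\nu-\sum_jP_j^2 .
\]
We extend all coefficients to $t\in\RR$ by composing their slow time argument with a smooth map $\RR\to I$ that is the identity near $[0,T_1]$ and constant near $\pm\infty$. Put
\[
\ell(V)=\int W'\cdot V\,dz\Big/\int|W'|^2dz .
\]
Then $\ell(Z)=1+O(\delta)$. Given $U$, set $\psi=\ell(U)/\ell(Z)$ and $V=U-\psi Z$. The operator $\mathsf LU:=LV+B\psi=LU-\psi LZ$ is a bounded perturbation of $L$, local in time. Hence there is a constant $\gamma_1$ such that $\mathsf L+\gamma_1$ has a causal inverse from $L^2$ onto $\{U: U,\partial_tU,\nabla^2U\in L^2\}$.

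Let $\eps\le\gamma\le\gamma_1$, replace $\partial_t$ by $\partial_t+\gamma$ in $L$ and $B$, and let $U$ belong to the space just described. Write
\begin{equation}\label{eq}
LV+B\psi=\mu g,\qquad\ell(V)=0,\qquad\mu:=(\gamma+\omega^2)^{1/2}.
\end{equation}
Let $\Lambda$ be the Fourier multiplier $|\zeta|$ in $(t,y)$, and put
\[
\cN=\|\mu V\|+\|\Lambda V\|+\|\nabla V\|+\|\nabla^2V\|+\cN_\psi,\qquad
\cN_\psi=|\Lambda\psi|_0+|\nabla^2\psi|_0 .
\]
We claim that
\begin{equation}\label{claim}
\cN\le C\|g\|\qquad\text{if $\delta+\eps/\gamma$ is small.}
\end{equation}
Granting this, finitely many Neumann series carry the causal inverse from $\gamma_1$ down to $\gamma=\gamma_0\eps$, where $\gamma_0$ is a large constant. For that value, $\mu$ is comparable to $m$ and $e^{-\gamma t}$ is comparable to $1$ on $[0,T_1/\eps]$. The proposition follows.

The proof of \eqref{claim} involves a large parameter $R$ and a small parameter $\rho$. Constants $C$ are independent of both, and $o(1)$ tends to zero with $\delta+\eps/\gamma$ when $R,\rho$ are fixed. We use the same letter for a symbol and for its quantization in $(t,y)$. For homogeneous symbols depending on $q$, the usual calculus with parameter \cite{CP,BS} gives remainders that gain a factor $\eps\Lambda^{-1}=o(1)$. The sharp G\aa rding inequality says that $\re a\ge-C\eps\Lambda^{j-1}$ as an operator if $a$ has degree $j$ and $\re a\ge0$ as a symbol. Note that
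\begin{equation}\label{small}
\eps\|V\|^2+\eps\|\Lambda^{1/2}V\|^2+\eps^2|\psi|_0^2\le o(1)\cN^2 .
\end{equation}

\medskip\noindent{\bf 1. Reduction to the layer.}
Pair \eqref{eq} with $A_0V$. By \eqref{coef}, $\|B\psi/\mu\|\le C\cN_\psi$, and
\[
\gamma\|V\|^2+\|\nabla V\|^2\le C\|\omega V\|\,\|\omega^2V\|+C\|\mu V\|(\|g\|+\cN_\psi).
\]
Hardy's inequality $\|\omega V\|\le C(\|\partial_zV\|+\|\omega^2V\|)$ and $L^2$ maximal regularity for $\partial_t+\gamma-\sum P_j^2$ then give $\cN\le C(\|g\|+\|\omega^2V\|+\cN_\psi)$.

Next apply $\ell$ to \eqref{eq}. Since $\ell(V)=0$, the term $(\partial_t+\gamma-\Delta_y)V$ contributes only a commutator. In the other terms of $LV$ we integrate by parts in $z$. Therefore
\[
|(\partial_t+\gamma-\Delta_y)\psi|_0\le C\big(\|g\|+|\nabla\psi|_0+\|\omega^2V\|+\|\omega^2\nabla_yV\|\big).
\]
The right side also bounds $\cN_\psi$. As $\|\omega^2\nabla_yV\|^2\le C\|\omega^2V\|\cN$, we obtain
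\begin{equation}\label{red}
\cN\le C\big(\|g\|+\|\omega^2V\|+|\nabla\psi|_0\big).
\end{equation}

Let $1=\Pi_L+\Pi_M+\Pi_H$ be a smooth partition of unity in $\zeta$, with terms supported in $|\zeta|\le2\rho$, $\rho\le|\zeta|\le2/\rho$, and $|\zeta|\ge1/\rho$ respectively.

\medskip\noindent{\bf 2. High and medium frequencies.}
Since $|\zeta|+|\eta|^2\ge|\zeta|^{1/2}|\eta|$,
\begin{equation}\label{high}
\|\omega^2\Pi_HV\|+|\nabla\Pi_H\psi|_0\le C\rho^{1/2}\cN .
\end{equation}
Let $\mathcal H^j=\{v:\omega^2v\in H^j(\RR)\}$. For $\zeta\ne0$, hyperbolicity shows that the limits of $\cL(q,\zeta)$ at $z=\pm\infty$ have invertible symbols at all real frequencies. By the theory of exponential dichotomies \cite{P}, $\cL:\mathcal H^2\to\mathcal H^0$ is Fredholm, and its kernel consists of exponentially decaying functions. The index is zero, as one sees by moving $\gamma$ to a large value. So $\cL$ is invertible by condition 3, and so is
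\[
\mathcal M(q,\zeta):(v,p)\mapsto\big(\cL(q,\zeta)(v+pW'),\ \ell(v)\big),\qquad
\mathcal H^2\times\CC\to\mathcal H^0\times\CC .
\]
Because $\cL(q,0)W'=0$, the first component of $\mathcal M$ is the symbol of $LV+B\psi$ with $(u^a,\Phi)$ replaced by $(W,\varphi)$. This replacement changes the coefficients by $O(\delta/\omega)$. Hence $\mathcal M(V,\psi)$ has norm at most $C\|g\|+o(1)\cN$ in $L^2_{t,y}(\mathcal H^0\times\CC)$.

The operator-valued symbol $\Pi_M\mathcal M^{-1}$ is smooth and compactly supported in $\zeta$. Its quantization, composed with the differential operator $\mathcal M$, equals $\Pi_M$ up to an error $O_\rho(\eps)$ on $L^2_{t,y}(\mathcal H^2\times\CC)$. By \eqref{small},
\begin{equation}\label{medium}
\|\omega^2\Pi_MV\|+|\nabla\Pi_M\psi|_0\le C_\rho\|g\|+o(1)\cN .
\end{equation}

\medskip\noindent{\bf 3. Low frequencies outside the layer.}
Put $v=\Pi_LV$ and $p=\Pi_L\psi$. The commutator of $\Pi_L$ with a coefficient is bounded by $C_\rho$ times the supremum of its $(t,y)$ derivatives. The improved form of \eqref{coef} therefore gives
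\begin{equation}\label{loweq}
Lv+Bp=\mu g_1,\qquad\|g_1\|\le\|g\|+o(1)\cN,\qquad|\ell(v)|_0\le o(1)\cN .
\end{equation}
Each application of $\Lambda$ to $v$, $p$ or their derivatives gains a factor $2\rho$. Put
\[
\cE=\|g\|+(R^{-1}+\rho+o(1))\cN .
\]
Choose $x_0>0$ so small that $S_\pm$ are defined at the states $U_\pm(q,\pm\eps|z|)$ for $|z|\le x_0/\eps$. Let $\Xi(z)=\chi(z/R)(1-\chi(2\eps z/x_0))$. Then $(\Xi^2)'=\varpi+O(\eps)$, where $\varpi\le C/R$ is a probability density on $[R,2R]$. Define
\[
\cT^2=|\Lambda p|_0^2+\sum_\pm\int\varpi(z)\,|v(\pm z)|_0^2\,dz .
\]

In the rest of this step we work on the support of $\Xi$, evaluate all matrices at the outer states, and write $S=S_+$. There $u^a-U_+=O(\omega^3)$, so \eqref{coef} and \eqref{loweq} give
\begin{equation}\label{outer}
A_\nu r=\sum_jP_j^2v+\mu g_2,\qquad r:=\partial_zv-Gv,\qquad\|g_2\|\le C\cE .
\end{equation}
Substitute $\partial_z^2v=\partial_zr+\partial_z(Gv)$. Every other second-order term contains a tangential derivative, so $|\nu|^2\partial_zr-A_\nu r$ has norm at most $C\cE$. Pair this expression with $\Xi^2A_0A_\nu r$. Since $A_0A_\nu$ is symmetric and $A_\nu$ is invertible, we find
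\begin{equation}\label{r}
\|\Xi r\|\le C\cE+C(R^{-1}+\eps)\cN\le C\cE .
\end{equation}

We now correct $S$ to account for the viscosity. Put $K=-SA_\nu^{-1}$ and $S'(\zeta)=S(\tau,\eta,\gamma+\sigma_0|\zeta|)$. Apply \eqref{S1} at the shifted frequency. Since $\partial_\gamma G=-A_\nu^{-1}$ and $|S'-S|\le C\sigma_0$, for a small fixed $\sigma_0>0$ we get
\[
\re K+\frac{\re(S'G)}{\sigma_0|\zeta|}\ge c-C\sigma_0\ge0 .
\]
The matrices $Q_j=i\eta_j+\nu_jG$ commute with $G$. Consequently
\begin{equation}\label{corr}
\re\Big(S_1G+\sum_jQ_j^*KQ_j\Big)\ge0,\qquad S_1:=\frac1{\sigma_0|\zeta|}\sum_jQ_j^*S'Q_j .
\end{equation}
Quantize $S$ and $S_1$ as symmetric operators, and let $(\cdot,\cdot)$ be the real scalar product in $(t,y)$. Integrating $\partial_z\big(\Xi^2((S+S_1)v,v)\big)$ and using \eqref{small}, we have
\begin{equation}\label{ident}
\int\varpi\,((S+S_1)v,v)\,dz=-2\int\Xi^2\big((S+S_1)(Gv+r),v\big)\,dz+o(1)\cN^2 .
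\end{equation}
The term with $S_1$ on the left is $O(R^{-1/2}\cN\cT)$. The term with $S_1r$ is $O(\cE\cN)$ by \eqref{r}. In the term with $Sr$ we insert \eqref{outer}, integrate by parts, and use $P_jv=Q_jv+\nu_jr$ together with \eqref{r}:
\[
\int\Xi^2(Sr,v)\,dz=\sum_j\int\Xi^2(KQ_jv,Q_jv)\,dz+O(\cE\cN+R^{-1/2}\cN\cT).
\]
The last error comes from the derivative of $\Xi^2$. Now apply the sharp G\aa rding inequality to \eqref{S1} and \eqref{corr}. With \eqref{small}, identity \eqref{ident} yields
\begin{equation}\label{trace}
\int\varpi(z)\,\big(S_\pm v(\pm z),v(\pm z)\big)\,dz\le C\cE\cN+CR^{-1/2}\cN\cT
\end{equation}
for the upper sign. The lower sign follows by reflecting $z$.

\medskip\noindent{\bf 4. Low frequencies inside the layer.}
Now compute $s,\nu$ from $\varphi$, and put
\[
J=A_\nu(W)v-|\nu|^2\partial_zv,\qquad\cE'=C_R\|g\|+(C_R\rho+o(1))\cN .
\]
On $|z|\le2R$, the tangential derivatives of $v$ and $\nabla v$ and the second derivatives of $p$ are $O(C_R\rho\cN)$. So \eqref{loweq} becomes
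\begin{equation}\label{inner}
\partial_zJ+(\partial_t+\gamma)p\;W'+\sum_{j<d}\partial_jp\;\big(f_j(W)-2\nu_jW'\big)'=F,\qquad
\int_{-2R}^{2R}|F|_0\,dz\le\cE'.
\end{equation}
Integrate over $[-z,z]$ with $R\le z\le2R$. The profile converges exponentially and $|v(\pm z)|_0\le CR^{1/2}\cN$. Hence
\[
|A_\nu^+v(z)-A_\nu^-v(-z)+bp|_0\le\cE'+CR^{-1}\cN+C\sum_\pm|\partial_zv(\pm z)|_0 .
\]
Apply G\aa rding's inequality to \eqref{S2}, with unknowns $v(\pm z)$ and $\Lambda p$, and average against $\varpi$. For these $z$, the symbols in \eqref{trace} are within $o(1)$ of their values on the shock. Also $\int\varpi|\partial_zv(\pm z)|_0^2dz\le C\cN^2/R$. We obtain
\[
\cT^2\le C\big(\cE\cN+R^{-1/2}\cN\cT+(\cE')^2+R^{-1}\cN^2\big).
\]
It follows that $\cT\le C\cE''$, where
\[
\cE''=C_R\|g\|+\big(R^{-1/2}+C_R\rho^{1/2}+o(1)\big)\cN .
\]
Thus $\int\varpi|J|_0\,dz\le C\cE''$, and \eqref{inner} gives $|J(z)|_0\le C\cE''$ for all $|z|\le2R$. Since $\|\omega J\|\le C\cN$, the region $|z|>2R$ contributes at most $C\cN/R$ to $\|\omega^2J\|$. Hence $\|\omega^2J\|\le C\cE''$.

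For fixed $q$, the map $v\mapsto J$ from $\mathcal H^1$ to $\mathcal H^0$ is Fredholm of index $1$, by the Lax condition and \cite{P}. Its kernel is spanned by $W'$. So $v\mapsto(J,\ell(v))$ is an isomorphism, uniformly in $q$, and
\begin{equation}\label{low}
\|\omega^2v\|+|\nabla p|_0\le C\cE''.
\end{equation}
Insert \eqref{high}, \eqref{medium} and \eqref{low} in \eqref{red}. Choosing $R$ large, then $\rho$ small, and then $\delta+\eps/\gamma$ small proves \eqref{claim}.
\end{proof}

\section{The linearized scheme}\label{discrete}

In stretched variables the scheme has viscosity $1$, mesh size $\kappa=h/\eps$, and time step $k=\lambda\kappa^2$. Let $T_e$ be translation by $\kappa e$. The linearization about a layer $u^a$ is
\[
L_hw=D_tw+\sum_jD_j^-\Big(\sum_eA_{j,e}T_ew-D_j^+w\Big),\qquad\sum_eA_{j,e}=A_j+O(\kappa m^2),
\]
where the $A_{j,e}$ are the partial derivatives of $F_j$ along $u^a$.

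Let $\|\cdot\|_h$ be the space-time $L^2$ norm on the grid for $0\le t\le T/\eps$. Each point has weight $k\kappa^d$, and the sum in time is an integral if $\lambda=0$. For functions of $(t,y)$ we omit the sum in $x_d$ and its weight. With $\nabla_h=(D_1^+,\dots,D_d^+)$, put
\[
\|v\|_X=\|mv\|_h+\|\nabla_hv\|_h,\qquad
\|f\|_Y=\inf\Big\{\sum_{j=0}^d\|g_j\|_h:\ f=mg_0+\sum_{j=1}^dD_j^-g_j\Big\}.
\]
The weight $m$ changes by a bounded factor over bounded distances. We use this without comment.

\begin{prop}\label{stab}
There are $\delta,\kappa_0,C>0$ with the following property. Suppose that $u^a$ is $\delta$-close, that $\kappa\le\kappa_0$, and that
\begin{equation}\label{LZ}
\kappa\sum_{x_d}|L_hZ|^2\le\eps^4\qquad\text{for all $y$ and }0\le t\le T/\eps .
\end{equation}
Then every square summable grid function with $w(0)=0$ satisfies
\[
\|w\|_h\le C\eps^{-3/2}\|L_hw\|_h .
\]
\end{prop}

On functions that oscillate at the scale of the grid, $L_h$ is not close to $L$. We therefore begin with a damped problem, for which the energy method works. The error made by damping is regular enough to be corrected using Proposition \ref{visc}.

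\begin{lem}\label{damped}
There is a constant $M$ such that, for small $\kappa$, the solution of
\[
L_hv+Mm^2v=f,\qquad v(0)=0,
\]
satisfies $\|v\|_X+\|D_t(m^2v)\|_Y\le C\|f\|_Y$.
\end{lem}

\begin{proof}
Replacing $F_j$ by the centered flux changes $L_hv$ by $O(\kappa\|v\|_X)$ in $Y$. So we may assume that the flux is centered. Let $(\cdot,\cdot)$ and $|\cdot|$ denote the spatial scalar product and norm weighted by $A_0(u^a)$. By \eqref{coef},
\[
D_t|v|^2=2(v,D_tv)+k|D_tv|^2+O\big(|mv|^2+k^2|D_tv|^2\big).
\]
Summation by parts and the symmetry of $A_0A_j$ give
\[
2(v,D_tv)\le-2|\nabla_hv|^2-2M|mv|^2+C|mv|\big(|mv|+|\nabla_hv|\big)+2(v,f).
\]
By \eqref{cfl}, $k|\Delta_hv|^2\le(1+C\kappa)|\nabla_hv|^2$. Using the equation for $D_tv$, for small $\kappa$ we get
\[
(k+Ck^2)|D_tv|^2\le\tfrac32|\nabla_hv|^2+C\kappa^2M^2|mv|^2+C\kappa^2|f|^2 .
\]
Sum in time. The terms containing $f$ are bounded by $C\|f\|_Y(\|v\|_X+\|f\|_Y)$, since $\kappa\|f\|_h\le C\|f\|_Y$. Taking $M$ large and then $\kappa$ small gives the bound on $\|v\|_X$.

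Finally, the equation expresses $D_tv$ as a term bounded in $Y$ plus a term bounded in $\|\cdot\|_h$. Multiplication by $m^2$ maps both spaces boundedly into $Y$, and $|D_tm^2|\le Cm^2$.
\end{proof}

For a scalar grid function $p(t,y)$, put $B_hp=L_h(pZ)-pL_hZ$.

\begin{lem}\label{sample}
Let $F$ be a grid function with $F(0)=0$, and put $[F]=\|F/m\|_h+\|D_tF\|_Y$. There are grid functions $v,p$, linear in $F$ and vanishing at $t=0$, such that
\[
\|v\|_X+\eps\|p\|_h\le C[F],\qquad\|L_hv+B_hp-F\|_Y\le C\sqrt\kappa\,[F].
\]
\end{lem}

\begin{proof}
Attach to each grid point the cell $[t,t+k)\times\prod_j[x_j-\frac\kappa2,x_j+\frac\kappa2)$. If $k=0$ there is no time averaging in what follows. Let $\tilde F$ be the extension of $F$ that is constant on cells, and zero outside the cells with $0\le t\le T/\eps$. Solve $LV+B\psi=\tilde F$ by Proposition \ref{visc}.

Let $\mathcal J$ be convolution in $(t,x)$ with a smooth, compactly supported probability density of scale $\sqrt\kappa$, supported in $t\ge0$. Let $\cA$ be the average over a cell, $\cA_0$ the average over its initial face, and $\cA_j$ the average over its face at $x_j+\kappa/2$. Define
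\[
v=\cA_0\mathcal JV,\qquad p=\mathcal J\psi .
\]
Both vanish at $t=0$. Applying $\cA\mathcal J$ to the equation gives the exact identity
\begin{equation}\label{fv}
D_tv+\sum_jD_j^-\cA_j\mathcal J(A_jV-\partial_{x_j}V)+\cA\mathcal JB\psi=\cA\mathcal J\tilde F .
\end{equation}

Write $g^\sharp$ for the root mean square of $g$ over the space-time ball of radius $C\sqrt\kappa$ about a point. Then $\|g^\sharp\|_h\le C\|g\|$ and $|\mathcal Jg|\le Cg^\sharp$. Moreover,
\begin{equation}\label{osc}
\text{$\mathcal Jg$ varies by at most $C\sqrt\kappa\,g^\sharp$ over distances $O(\kappa)$.}
\end{equation}
The first bound of the lemma now follows from Proposition \ref{visc} and the inequality $|\psi|_0\le(T_1/\eps)|\partial_t\psi|_0$. For the second we compare \eqref{fv} with $L_hv+B_hp-F$, term by term.

\emph{The fluxes.} Let $\bar V$ be the mean of $V$ over the ball. By Poincar\'e's inequality and \eqref{coef}, both $\sum_eA_{j,e}T_ev$ and $\cA_j\mathcal J(A_jV)$ equal
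\[
A_j\bar V+O(\sqrt\kappa)\big(|\nabla_{t,x}V|+m|V|\big)^\sharp .
\]
Both $D_j^+v$ and $\cA_j\mathcal J\partial_{x_j}V$ are averages of $\mathcal J\partial_{x_j}V$ over distances $O(\kappa)$, so \eqref{osc} applies to them. The two fluxes thus differ by $O(\sqrt\kappa\,[F])$ in $\|\cdot\|_h$, and their discrete divergences differ by as much in $Y$.

\emph{The front terms.} With $c_{j,e}=A_{j,e}T_eZ$, the discrete product rule gives
\[
\begin{aligned}
B_hp={}&Z(t+k)D_tp-Z\Delta_hp-\sum_j\big(D_j^+Z\,D_j^+p+D_j^-Z\,D_j^-p\big)\\
&+\sum_{j,e}\big((T_{-e_j}c_{j,e})D_j^-T_ep+(T_ep-p)D_j^-c_{j,e}\big).
\end{aligned}
\]
The difference quotients of $p$ are averages, over distances $O(\kappa)$, of the corresponding derivatives of $\mathcal J\psi$. By \eqref{LB} and \eqref{osc}, both $B_hp$ and $\cA\mathcal JB\psi$ differ from $B\mathcal J\psi$ by at most
\[
C\sqrt\kappa\,Z^*\big(|\nabla_{t,y}\psi|+|\nabla^2\psi|\big)^\sharp .
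\]
Here $Z^*$ is the supremum of $\sum_{|\beta|\le2}|\partial^\beta Z|$ over the unit ball about the point. By \eqref{coef}, $\kappa\sum_{x_d}(Z^*/m)^2\le C$. So this error too is $O(\sqrt\kappa\,[F])$ in $Y$.

\emph{The source.} On the grid, $\cA\mathcal J\tilde F$ is an average of grid translates $F(t-t',x-x')$ with $t'\ge0$ and $t'+|x'|\le C\sqrt\kappa$. Each translate differs from $F$ in $Y$ by at most $C\sqrt\kappa(\|D_tF\|_Y+\|F\|_h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
Given $f\in Y$, let $v_1$ be the solution in Lemma \ref{damped}. The function $F=Mm^2v_1$ satisfies $[F]\le C\|f\|_Y$. Let $(v,p)$ be given by Lemma \ref{sample}, and put $\mathsf Rf=v_1+v+pZ$. Then $\mathsf Rf$ vanishes at $t=0$, and
\[
L_h\mathsf Rf-f=(L_hv+B_hp-F)+pL_hZ .
\]
By \eqref{LZ} and the bound $m\ge\sqrt\eps$, the right side has $Y$ norm at most $C(\sqrt\kappa+\sqrt\eps)\|f\|_Y$. Hence $L_h\mathsf R$ is invertible on $Y$ for small $\kappa_0$ and $\delta$, and its inverse has norm at most $2$.

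By uniqueness for the initial value problem, $w=\mathsf R(L_h\mathsf R)^{-1}L_hw$. The estimate follows from $\|\mathsf Rf\|_h\le C\eps^{-1}\|f\|_Y$ and $\|f\|_Y\le\eps^{-1/2}\|f\|_h$.
\end{proof}

\section{Approximate solutions and convergence}\label{approx}

We return to the original variables. Fix $a_0>0$ small, depending only on the shock and on $W$. Let $\cD$ be the space of smooth functions on $Q\times\RR$ all of whose derivatives are $O(e^{-a|z|})$ for every $a<a_0$. A \emph{profile} is a function $\sum_\pm\chi(\pm z)w_\pm(q)+\Theta(q,z)$ with $w_\pm$ smooth and $\Theta\in\cD$.

In this section $O(\cdot)$ refers to every seminorm of the relevant space, which is $\cD$, $C^\infty(Q)$, $H^\infty(Q\times\RR_\pm)$, or the space of profiles. In case (A), $\kappa=1/\alpha$ is fixed and the constants may depend on it.

On functions of continuous variables, the scheme has the conservation form
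\begin{equation}\label{cons}
\begin{aligned}
\cS_h(u)={}&\partial_t\int_0^1u(t+rk,x)\,dr+\sum_j\partial_{x_j}\int_0^1F_j[u](t,x-rhe_j)\,dr\\
&-\eps\sum_j\partial_{x_j}\int_{-1}^1(1-|r|)\,\partial_{x_j}u(t,x+rhe_j)\,dr .
\end{aligned}
\end{equation}
For a plane wave $u=w((\nu\cdot x-st)/\eps)$, this reads $\eps\cS_h(u)=\partial_z\cP_h(s,\nu;w)$, where
\[
\begin{aligned}
\cP_h={}&-s\int_0^1w(z-r\lambda\kappa^2s)\,dr+\sum_j\nu_j\int_0^1F_j[w](z-r\kappa\nu_j)\,dr\\
&-\sum_j\nu_j^2\int_{-1}^1(1-|r|)\,w'(z+r\kappa\nu_j)\,dr
\end{aligned}
\]
and $F_j[w](z)$ is evaluated on the values $w(z+\kappa e\cdot\nu)$. If $w$ is a profile, so is $\cP_h(w)$, with limits $f_\nu(w_\pm)$. At $\kappa=0$ this operator reduces to $\cP_0(w)=f_\nu(w)-|\nu|^2w'$.

\begin{lem}\label{profile}
Let $\delta>0$. Assume (B), or assume (A) with $\alpha$ large depending on $\delta$. There exist $\sigma\in(0,1]$, profiles $W_h$ with $W_h-W$ bounded in $\cD$, and a continuous linear map $\cR:\cD\to\cD$ independent of $h$, such that
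\[
\cP_h(W_h)-f_\nu(\bar u_\pm)=O(\eps),\qquad\partial_w\cP_h(W_h)\,\cR=\mathrm{Id}+O(\eps^\sigma).
\]
For small $h$, moreover, $|\partial_z^i(W_h-W)|\le\frac12\delta\omega^3$ for $i\le N_0$.
\end{lem}

\begin{proof}
Let $E_a^N=\{\Theta:\cosh(az)\Theta\in H^N(\RR)\}$. As at the end of Section \ref{viscous}, the pair $(\partial_w\cP_0(W),\ell)$ is an isomorphism from $E_a^N$ to $E_a^{N-1}\times\RR$, uniformly for $q\in Q$ and $0\le a\le a_0$.

\emph{Case} (B). Let $\cR$ be the right inverse of $\partial_w\cP_0(W)$ with $\ell\cR=0$. Put $\sigma=\min(1,(1-\theta)/\theta)$, so that $\kappa\le\eps^\sigma$. The difference $\cP_h-\cP_0$ and its derivative in $w$ are $O(\kappa)$. Starting from $W$, each iteration $w\mapsto w-\cR(\cP_h(w)-f_\nu(\bar u_\pm))$ therefore reduces the residual by a factor $O(\kappa)$. Finitely many iterations produce $W_h=W+O(\kappa)$.

\emph{Case} (A). Here we solve the profile equation exactly. Write $D=-i\partial_z$ and
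\[
a_j(\xi)=\frac{2\sin(\kappa\nu_j\xi/2)}{\kappa\xi},\qquad
c(\xi)=s+i\xi\sum_ja_j(\xi)^2,\qquad
n_j(\xi)=e^{-i\kappa\nu_j\xi/2}\,\frac{a_j(\xi)}{c(\xi)} .
\]
For real $\xi$ we have $|c|\ge|s|$ and $|c|^2\ge2|s\xi|a_j^2$. In the strip $|\operatorname{Im}\xi|\le1$ we have $|c'|\le C$ and $|a_j'|\le C/(1+|\xi|)$, uniformly for $0\le\kappa\le1$. Since $s$ does not vanish and $a_0$ is small,
\begin{equation}\label{mult}
|c(\xi)^{-1}|\le C,\qquad|n_j(\xi)|\le C(1+|\xi|)^{-1/2}\qquad\text{for }|\operatorname{Im}\xi|\le a_0 .
\end{equation}
The equation $\cP_h(W+\Theta)=f_\nu(\bar u_\pm)$ is equivalent to
\begin{equation}\label{fixed}
\Theta-\sum_jn_j(D)\big(F_j[W+\Theta]-F_j[W]\big)-c(D)^{-1}\big(\cP_h(W)-f_\nu(\bar u_\pm)\big)=0 .
\end{equation}
Let $\Psi(\kappa,q,\Theta)$ be the pair formed by the left side and $\ell(\Theta)$, and take $N=N_0+1$.

By \eqref{mult} and local uniform continuity of the symbols, $n_j(D):E_a^{N-1/4}\to E_a^N$ is norm continuous in $(\kappa,q)\in[0,1]\times Q$. Translations are norm continuous from $E_a^N$ to $E_a^{N-1/4}$, and the last term of \eqref{fixed} is $O(\kappa)$. Thus $\Psi$ and $\partial_\Theta\Psi$ are continuous in all arguments, down to $\kappa=0$. At $\kappa=0$ and $\Theta=0$, we have $\Psi=0$, and
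\[
\partial_\Theta\Psi=\big(-(s+|\nu|^2\partial_z)^{-1}\partial_w\cP_0(W),\ \ell\big)
\]
is invertible. For small $\kappa$, the implicit function theorem gives a solution $\Theta(q)\in E_{a_0}^N$, continuous in $q$ and tending to zero uniformly with $\kappa$. At this solution, $\partial_\Theta\Psi$ is invertible on $E_a^N$ for $0\le a\le a_0$.

For the same $\kappa$, the gain of half a derivative in \eqref{mult} shows inductively that $\Theta$ is continuous with values in every $E_{a_0}^N$, and that $\partial_\Theta\Psi$ is invertible on every $E_a^N$ with $N\ge N_0+1$. Each $q$ derivative of $\Psi$ costs only finitely many $z$ derivatives. Difference quotients therefore give $\partial_q\Theta=-(\partial_\Theta\Psi)^{-1}\partial_q\Psi$, and repeating the argument gives $\Theta\in\cD$. In the same way, the map
\[
\cR g=-(\partial_\Theta\Psi)^{-1}(c(D)^{-1}g,0)
\]
is continuous on $\cD$. With $W_h=W+\Theta$, both errors in the statement are zero.
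\end{proof}

For a layer $u^a$ whose inner part $U_0$ is a profile, write
\begin{equation}\label{resid}
\cS_h(u^a)=\sum_\pm\chi(\pm z)R_\pm(q,\eps z)+\eps^{-1}R_0(q,z).
\end{equation}
Here $R_\pm$ is the result of applying $\cS_h$ to $U_\pm(q,x_d-\Phi(q))$, after extending $U_\pm$ across the front by a fixed linear extension operator. Equation \eqref{resid} defines $R_0$.

\begin{lem}\label{wkb}
For every $N$ there is a layer $(\Phi,U_\pm,U_0)=(\varphi,u_\pm,W_h)+O(\eps)$ such that $R_\pm$ and $R_0$ are $O(\eps^N)$ for $t$ in a fixed neighborhood of $[0,T]$.
\end{lem}

\begin{proof}
Let $\mathcal F(\Phi,U_\pm)$ be the left side of \eqref{cl} in the coordinates $(q,x_d-\Phi)$. We have
\begin{equation}\label{taylor}
R_\pm=\mathcal F(\Phi,U_\pm)+\eps\tilde R_\pm,\qquad R_0=\partial_z\cP_h(s,\nu;U_0)+\eps\tilde R_0,
\end{equation}
with $s,\nu$ computed from $\Phi$. On bounded sets of layers, $\tilde R_\pm$ and $\tilde R_0$ are $O(1)$, and they change by $O(\eps^N)$ when the layer does.

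To see this, apply Taylor's formula in $\eps$ to \eqref{cons}, keeping $\kappa$ and the layer fixed. No negative power of $\kappa$ occurs. A translation by $he$ moves $z$ by $\kappa e\cdot\nu+O(\eps)$, and a time step moves it by $-\lambda\kappa^2s+O(\eps)$. For $\pm z\ge2$ we have $u^a-U_\pm=U_0-U_\pm(q,0)$, so $R_0$ decays exponentially. The factor $z$ produced by differentiating $U_\pm(q,\eps z)$ in $\eps$ is harmless in $\cD$.

By \eqref{taylor} and Lemma \ref{profile}, the layer $(\varphi,u_\pm,W_h)$ gives the statement for $N=1$. Suppose that it holds for some $N\ge1$; we prove it for $N+\sigma$. Multiply $R_\pm$ and $R_0$ by a time cutoff that is supported where they are $O(\eps^N)$ and equals $1$ near $[0,T]$. Let $d\mathcal F$ and $d\cP_h$ be the full linearizations at $(\varphi,u_\pm,W_h)$, and let $\dot\jmath_\pm$ be the linearization of $f_\nu(U_\pm(q,0))$ with respect to $(\Phi,U_\pm)$. Consider
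\[
d\mathcal F(\dot\Phi,\dot U_\pm)=-R_\pm,\qquad\dot\jmath_+-\dot\jmath_-=-\int_\RR R_0\,dz .
\]
This is the linearized inviscid shock problem. By Majda's theorem \cite{Ma,Me2}, under condition 2 of Definition \ref{evans}, $H^\infty$ data vanishing in the past give a unique $H^\infty$ solution vanishing in the past, which depends continuously on the data. Our solution is thus $O(\eps^N)$.

Put $w=\sum_\pm\chi(\pm z)\dot U_\pm(q,0)$ and
\[
H=\dot\jmath_--\int_{-\infty}^zR_0\,dz-d\cP_h(\dot\Phi,w),\qquad\dot U_0=w+\cR H .
\]
The limits of $d\cP_h(\dot\Phi,w)$ at $\pm\infty$ are $\dot\jmath_\pm$. The jump condition therefore shows that $H\in\cD$, and $H=O(\eps^N)$. By Lemma \ref{profile},
\[
\partial_z\,d\cP_h(\dot\Phi,\dot U_0)=-R_0+O(\eps^{N+\sigma}).
\]
Add $(\dot\Phi,\dot U_\pm,\dot U_0)$ to the layer. The layer is within $O(\eps)$ of the point of linearization, so \eqref{taylor} shows that the new residuals are $O(\eps^{N+\sigma})$ near $[0,T]$.
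\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ and $\kappa_0$ from Proposition \ref{stab}, and choose $\alpha_0\ge1/\kappa_0$ so that Lemma \ref{profile} applies. Let $u^a$ be given by Lemma \ref{wkb} with $N$ large; note that $\alpha_0$ does not depend on $N$. For small $h$, this layer is $\delta$-close and satisfies \eqref{error}, and $|\cS_h(u^a)(t)|_h\le h^{d+9}$ on $[0,T]$.

The scheme commutes with all real translations in $x_d$. In stretched variables, $L_hZ$ is therefore the $x_d$ derivative of the residual, and \eqref{LZ} holds. Undoing the stretching, Proposition \ref{stab} says that the solution of $\cS_h'(u^a)w=f$, $w(0)=0$, is bounded in space-time $L^2$ by $C\eps^{-1/2}$ times the norm of $f$. The equation gives $|D_tw|_h\le|f|_h+Ch^{-2}|w|_h$. Hence
\begin{equation}\label{sup}
\sup_t|w(t)|_h\le Ch^{-3}\sup_t|f(t)|_h .
\end{equation}

Set $u_h^{\rm in}=u^a(0)$ and $w_0=u_h(0)-u_h^{\rm in}$, and look for $u_h=u^a+w_0+w$. The equation for $w$ is
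\[
\cS_h'(u^a)w=f-\mathcal Q(w_0+w),\qquad w(0)=0 .
\]
Here $f=-\cS_h(u^a)-\cS_h'(u^a)w_0$ satisfies $|f|_h\le Ch^{d+9}$, and $\mathcal Q$ is the quadratic remainder. Since $\sup_x|w|\le h^{-d/2}|w|_h$, for uniformly small $w,w'$ we have
\[
|\mathcal Q(w)-\mathcal Q(w')|_h\le Ch^{-1-d/2}(|w|_h+|w'|_h)\,|w-w'|_h .
\]
By \eqref{sup}, the associated fixed point map is a contraction of the ball $\sup_t|w|_h\le h^{d+5}$ when $h$ is small. Its fixed point gives the solution of the scheme. As $\sup|u_h-u^a|\le Ch^5$, estimate \eqref{error} follows.
\end{proof}

\section{The case of a fixed Courant number}\label{courant}

Taking $\lambda>0$ and $\eps=\alpha h$ gives an explicit scheme with $k/h$ constant. We have not proved convergence in this case, nor in case (A) when $s$ vanishes somewhere. Proposition \ref{stab} allows both. What is missing is Lemma \ref{profile}: the symbol $c(\xi)$ is no longer bounded away from zero, and small divisors appear. Fully discrete profiles are known to depend irregularly on the shock speed even in one dimension \cite{LY,Se,BBJ}, so smooth approximate solutions of the form used here should not be expected.

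Two other restrictions remain. The constant $\alpha_0$ is obtained by compactness and is not explicit; for a prescribed smaller $\alpha$, one would presumably need a spectral hypothesis on the discrete profiles themselves. Finally, as in \cite{GMWZ1,GMWZ2}, the initial data already contain the shock layer. We do not treat its formation from discontinuous data.

\end{document}
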